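\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}_{\mu}}
\newcommand{\Ent}{\mathrm{Ent}_{\mu}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sparse approximation by Riesz products \\ without truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee (2017) showed that a density of small relative entropy can be approximated,
against any family of bounded tests, by a non-negative combination of
low-degree Riesz products in a few of the tests. This implies Bloom's variant
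of Chang's Lemma. We give a one-page proof in which the approximator is a single
power of a sum of tests. The argument improves both constants in the theorem
and removes the error term from its degree bound.
\end{abstract}

\section{Introduction}

Consider a subset of density $\alpha$ in a finite abelian group $G$, and the
characters at which its normalized Fourier transform exceeds $\delta$ in
modulus. By Chang's Lemma \cite{Chang02}, these characters are all signed sums
drawn from one set of size $O(\delta^{-2}\log(1/\alpha))$. Bloom \cite{Bloom16}
found that a set of size $O(\delta^{-1}\log(2/\alpha))$ already accounts for an
$\Omega(\delta)$ fraction of them, and used this to obtain what was then the
best bound in Roth's theorem.

Lee \cite{Lee17} traced Bloom's result to a \emph{sparse approximation theorem}
that makes no reference to a group. It says that a density of relative entropy
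$H$ is matched to within $\eta$, on every test in a given bounded family, by a
mixture of Riesz products. The mixture involves only $O(H/\eta^2)$ of the tests,
and the products have degree about $H/\eta$. Lee's proof has two stages. First,
a continuous-time mirror descent produces a density of exponential form, and
both its running time and its number of changes of direction are estimated.
Second, the exponential is replaced by a Taylor polynomial, and the errors from
truncating and renormalizing are controlled in $L^1$. The second stage adds a
term of order $\log(1/\eta)/\log\log(1/\eta)$ to the degree.

This note proves the theorem in a single stage. We fix the degree $d$ in advance
and use $(1+x/d)^d$ in place of $e^x$ from the start, so that every iterate is
already a mixture of degree-$d$ Riesz products. The proof then consists of
counting the steps of a greedy procedure by means of the potential
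\[
   \langle f,w\rangle-\|w\|_{d+1}\,.
\]
Jensen's inequality bounds this potential in terms of the entropy of $f$, and
each step raises it by a fixed amount.

The plan of repeatedly correcting a violated test is taken from \cite{Lee17} and
its precursor \cite{LRS15}, and the use of the non-negative functions $1\pm\f$
is from \cite{Lee17}; see also the lecture notes \cite{Lee16}. Polynomial weights
and $p$-norm potentials are a well-known substitute for exponential weights in
online learning \cite{GLS01,CL03}, and Lemma~\ref{lem:step} is a version of the
smoothness estimate used there. Expanding a power of an average of tests into
products is a step in the proof of the dense model theorem in \cite{RTTV08}.
What we add is the observation that this potential can be compared directly with
relative entropy (Lemma~\ref{lem:entropy}), at exactly the degree the theorem
calls for. For entropy proofs of Chang's Lemma itself, see \cite{IMR14} and the
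recent work of Carenini and Franchi \cite{CF26}.

Section~\ref{sec:approx} contains the approximation theorem and its complete
proof. Section~\ref{sec:spectrum} gives the applications to the large spectrum.

\section{Approximation by a single power}
\label{sec:approx}

Fix a probability measure $\mu$ on a finite set $X$. For real functions on $X$,
put $\E h=\sum_x \mu(x)h(x)$, $\langle h,h'\rangle=\E[hh']$, and
$\|h\|_p=(\E|h|^p)^{1/p}$. We write $\Delta_X$ for the set of \emph{densities},
meaning functions $f\geq 0$ with $\E f=1$. The relative entropy of a density is
$\Ent(f)=\E[f\log f]\geq 0$, where logarithms are natural and $0\log 0=0$.

\paragraph{Tests and Riesz products.}
Let $\cF$ be any family of functions $X\to[-1,1]$. We set
$\pm\cF=\{\f,-\f:\f\in\cF\}$ and
$\|h\|_{\cF}=\sup_{\f\in\cF}|\langle h,\f\rangle|$.
A \emph{degree-$d$ Riesz $\cF$-product} is a product of $d$ factors, each of
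which is either $1$ or of the form $1+\f$ with $\f\in\pm\cF$.

\begin{theorem}[Sparse approximation]\label{thm:main}
Let $f\in\Delta_X$ and $\eta>0$, and let $d\geq 6\,\Ent(f)/\eta$ be a positive
integer. There are $\f_1,\ldots,\f_k\in\pm\cF$, with
$0\leq k\leq 6\,\Ent(f)/\eta^2$, such that the density
\begin{equation}\label{eq:form}
   g=\frac{w^d}{\E w^d}\,,\qquad\text{where}\qquad
   w=1+\frac{\eta}{d}\sum_{i=1}^k(1+\f_i)\,,
\end{equation}
satisfies $\|f-g\|_{\cF}\leq\eta$.
\end{theorem}

Multiplying out $w^d$ displays $g$ as a non-negative linear combination of
degree-$d$ Riesz $\cF'$-products, where $\cF'\subseteq\cF$ consists of
$\f_1,\ldots,\f_k$ up to sign. With the least admissible $d$, we get
\[
   |\cF'|\leq 6\,\frac{\Ent(f)}{\eta^2}
   \qquad\text{and}\qquad
   d\leq 6\,\frac{\Ent(f)}{\eta}+1\,.
\]
This contains \cite[Thm.~2.1]{Lee17}, which asserts the existence of such a
combination for $0<\eta<e^{-3}$ with
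\[
   |\cF'|\leq 9\,\frac{\Ent(f)}{\eta^2}
   \qquad\text{and}\qquad
   d\leq 12\,\frac{\Ent(f)}{\eta}
   +O\left(\frac{\log\frac1\eta}{\log\log\frac1\eta}\right).
\]

\subsection{Two estimates for the $L^{d+1}$ norm}

In both lemmas, $d$ is an arbitrary positive integer.

\begin{lemma}\label{lem:entropy}
If $f\in\Delta_X$, $M>0$, and $w:X\to[0,M]$, then
\[
   \langle f,w\rangle\leq\|w\|_{d+1}+\frac{M}{d}\,\Ent(f)\,.
\]
\end{lemma}

\begin{proof}
Put $\lambda=d/M$. For $t\in[0,M]$, the quantity $e^{\lambda t}$ is a concave
function of $t^{d+1}$. Indeed, its derivative with respect to $t^{d+1}$ is
$\frac{\lambda}{d+1}e^{\lambda t}t^{-d}$, which decreases on $(0,M]$ because
$\lambda\leq d/t$. Applying Jensen's inequality first to the logarithm (under
the measure $f\mu$) and then to this concave function gives
\[
   \lambda\langle f,w\rangle-\Ent(f)
   =\E\left[f\log\frac{e^{\lambda w}}{f}\right]
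   \leq\log\E e^{\lambda w}
   \leq\lambda\|w\|_{d+1}\,.\qedhere
\]
\end{proof}

For a positive function $w$, let $g_w$ denote the density $w^d/\E w^d$.

\begin{lemma}\label{lem:step}
If $w:X\to[1,\infty)$, $a:X\to[0,2]$, and $\e>0$, then
\[
   \|w+\e a\|_{d+1}\leq\|w\|_{d+1}+\e\langle g_w,a\rangle+\frac{d\e^2}{2}\,.
\]
\end{lemma}

\begin{proof}
Let $v=w+sa$ for $s\geq 0$. Since $a\geq 0$ and $\|v\|_{d+1}\geq\|v\|_d$, we have
\[
   \partial_s\|v\|_{d+1}=\frac{\E[v^d a]}{\|v\|_{d+1}^d}
   \leq\frac{\E[v^d a]}{\E v^d}=\langle g_v,a\rangle\,.
\]
By the quotient rule,
\[
   \partial_s\langle g_v,a\rangle
   =d\,\Bigl(\langle g_v,a\cdot\tfrac av\rangle
      -\langle g_v,a\rangle\langle g_v,\tfrac av\rangle\Bigr)\leq d\,,
\]
because the bracket is the covariance under $g_v\mu$ of two $[0,2]$-valued
functions, each of which has variance at most $1$. Hence
$\partial_s\|v\|_{d+1}\leq\langle g_w,a\rangle+sd$. Now integrate over
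$s\in[0,\e]$.
\end{proof}

\subsection{Greedy selection}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $H=\Ent(f)$ and $\e=\eta/d$, and start from $w_0=1$. As long as
$\|f-g_{w_k}\|_{\cF}>\eta$, choose $\f_{k+1}\in\pm\cF$ with
$\langle f-g_{w_k},\f_{k+1}\rangle>\eta$, and set
\[
   w_{k+1}=w_k+\e(1+\f_{k+1})\,.
\]
Each $w_k$ has the form \eqref{eq:form} and satisfies $1\leq w_k\leq 1+2k\e$.
It remains to bound the number of steps.

Let $\Phi(w)=\langle f,w\rangle-\|w\|_{d+1}$, so that $\Phi(w_0)=0$. Since
$f-g_{w_k}$ has mean zero, Lemma~\ref{lem:step} with $a=1+\f_{k+1}$ shows that
\[
   \Phi(w_{k+1})-\Phi(w_k)
   \geq\e\langle f-g_{w_k},\f_{k+1}\rangle-\frac{d\e^2}{2}
   \geq\frac{\eta^2}{2d}\,.
\]
Thus after $k$ steps, using Lemma~\ref{lem:entropy} and then $H\leq d\eta/6$,
\[
   \frac{k\eta^2}{2}\leq d\,\Phi(w_k)
   \leq\left(1+\frac{2k\eta}{d}\right)H
   \leq H+\frac{k\eta^2}{3}\,.
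\]
So the procedure halts at some $k\leq 6H/\eta^2$, and at that point
$\|f-g_{w_k}\|_{\cF}\leq\eta$.
\end{proof}

\section{Applications to the large spectrum}
\label{sec:spectrum}

From now on, $X=G$ is a finite abelian group and $\mu$ is uniform. We write the
dual group $\hat G$ additively, with $\chi_\gamma$ the character indexed by
$\gamma$, and put
\[
   \hat f(\gamma)=\E[f\overline{\chi_\gamma}]\,,\qquad
   \Spec_\delta(f)=\{\gamma\in\hat G:|\hat f(\gamma)|>\delta\}\,.
\]
For $\Lambda\subseteq\hat G$, let $[\Lambda]$ be the set of sums
$\sum_{\lambda\in\Lambda}\e_\lambda\lambda$ with $\e_\lambda\in\{-1,0,1\}$.
A set is \emph{$d$-covered} if it lies in $[\Lambda]$ for some $\Lambda$ with
$|\Lambda|\leq d$. Our tests will be
\[
   \cF=\bigl\{\Re(c\,\overline{\chi_\gamma}):\gamma\in\hat G,\
   c\in\mathbb{C},\ |c|=1\bigr\}\,.
\]
For real $h$, we have
$\langle h,\Re(c\,\overline{\chi_\gamma})\rangle=\Re(c\,\hat h(\gamma))$, and
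therefore $\|h\|_{\cF}=\max_\gamma|\hat h(\gamma)|$.

The next fact is essentially \cite[Lem.~3.1]{Lee17}. We include a proof, in which
the only issue is that characters may repeat.

\begin{lemma}\label{lem:cover}
The Fourier support of a degree-$d$ Riesz $\cF$-product is $d$-covered.
\end{lemma}

\begin{proof}
Each factor has Fourier support in a set $\{0,\pm\gamma\}$, and the Fourier
support of a product lies in the sum of the supports. By induction, it is enough
to show that $[\Lambda]+\{0,\pm\gamma\}$ is $(|\Lambda|+1)$-covered.

Take $j\geq0$ maximal such that the $j$ multiples
$\gamma,2\gamma,4\gamma,\ldots,2^{j-1}\gamma$ are distinct elements of $\Lambda$,
and let $\Lambda_0$ be the set they form. Then
$[\Lambda_0]=\{m\gamma:|m|<2^j\}$, so
$[\Lambda_0]+\{0,\pm\gamma\}\subseteq[\Lambda_0\cup\{2^j\gamma\}]$.
By maximality, $2^j\gamma\notin\Lambda\setminus\Lambda_0$. Adding
$[\Lambda\setminus\Lambda_0]$ to both sides therefore gives
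$[\Lambda]+\{0,\pm\gamma\}\subseteq[\Lambda\cup\{2^j\gamma\}]$.
\end{proof}

\subsection{Bloom's theorem}

Bloom's theorem can be deduced from Theorem~\ref{thm:main} as in \cite{Lee17},
but Lemma~\ref{lem:entropy} gives it with no iteration at all. The argument below
combines Lee's averaging over Riesz products with two ideas from \cite{Bloom16}:
taking a high moment of a sum of characters, following Shkredov \cite{Shk08},
and sampling $d$ characters at random, following Bateman and Katz \cite{BK12}.

\begin{theorem}[Bloom]\label{thm:bloom}
Let $f\in\Delta_G$ and $\delta>0$, and let $d\geq 4\,\Ent(f)/\delta$ be a
positive integer. Then $\Spec_\delta(f)$ has a $d$-covered subset $S$ with
$|S|\geq\frac\delta2|\Spec_\delta(f)|$.
\end{theorem}

\begin{proof}
We may assume that $\Gamma=\Spec_\delta(f)$ is non-empty. For $\gamma\in\Gamma$,
choose $|c_\gamma|=1$ so that $\f_\gamma=\Re(c_\gamma\overline{\chi_\gamma})$
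has $\langle f,\f_\gamma\rangle>\delta$. Let
$\psi=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\f_\gamma$ and $w=1+\psi$.
Lemma~\ref{lem:entropy} with $M=2$ yields $\|w\|_{d+1}\geq 1+\delta/2$. Since
$\E w^{d+1}\geq\|w\|_{d+1}\,\E w^d$, it follows that
\[
   \langle w^d,\psi\rangle\geq\frac\delta2\,\E w^d>0\,.
\]
Now $w^d$ is the average of the non-negative functions
$R=\prod_{i=1}^d(1+\f_{\gamma_i})$ over $(\gamma_1,\ldots,\gamma_d)\in\Gamma^d$.
Hence one of them satisfies $\langle R,\psi\rangle\geq\frac\delta2\E R>0$.
Let $S=\{\gamma\in\Gamma:\hat R(\gamma)\neq0\}$, which is $d$-covered by
Lemma~\ref{lem:cover}. As
$\langle R,\f_\gamma\rangle\leq|\hat R(\gamma)|\leq\E R$, we have
$\langle R,\psi\rangle\leq\frac{|S|}{|\Gamma|}\E R$, and so
$|S|\geq\frac\delta2|\Gamma|$.
\end{proof}

For comparison, \cite[Thm.~3.2]{Lee17} obtains a subset of the same size with
$d\leq 24\sqrt2\,\Ent(f)/\delta+O(\log\frac1\delta/\log\log\frac1\delta)$.

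\subsection{A Chang-type theorem}

Finally, the bound on $k$ in Theorem~\ref{thm:main} controls the entire large
spectrum. The following sharpens the corresponding statement in
\cite[\S3.2]{Lee17}.

\begin{theorem}\label{thm:chang}
Let $f\in\Delta_G$ and $\delta>0$. There is a set $\Lambda\subseteq\hat G$ with
$|\Lambda|\leq 6\,\Ent(f)/\delta^2$ such that each element of $\Spec_\delta(f)$
is a sum of at most $6\,\Ent(f)/\delta+1$ elements of $\Lambda\cup(-\Lambda)$,
with repetition allowed.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\eta=\delta$ and the least admissible $d$.
Write $\f_i=\Re(c_i\overline{\chi_{\gamma_i}})$ and put
$\Lambda=\{\gamma_1,\ldots,\gamma_k\}$. If $|\hat f(\gamma)|>\delta$, then
$\hat g(\gamma)\neq0$, so $\gamma$ is a frequency of $w^d$. All frequencies of
$w$ lie in $\{0\}\cup\Lambda\cup(-\Lambda)$, and the claim follows.
\end{proof}

When $G=\mathbb{F}_2^n$ or $\mathbb{F}_3^n$, the set $[\Lambda]$ is a subgroup,
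so Theorem~\ref{thm:chang} implies Chang's Lemma. In a general group, repetitions
matter and Chang's Lemma needs a separate argument; short ones can be found in
\cite{Lee17,CF26}.

\end{document}
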